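\documentclass[final,1p,times,authoryear]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problemA}{Problem A}
\newtheorem*{problemB}{Problem B}
\numberwithin{equation}{section}

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\cof}{Cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Om}{\Omega}
\newcommand{\po}{\partial\Omega}
\newcommand{\D}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
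\newcommand{\re}{\mathbb{R}}
\newcommand{\lin}{\mathrm{Lin}}
\newcommand{\lp}{\mathrm{Lin}_+}
\newcommand{\hw}{\widehat W}
\newcommand{\hs}{\widehat S}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\biboptions{round}

\begin{document}

\begin{frontmatter}
\title{Sharp Conditions for Uniqueness in Mixed Problems of Nonlinear Elastostatics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider mixed displacement/traction problems of nonlinear elastostatics that have a homogeneous solution. Let the stored energy be rank-one convex, and strongly elliptic and of class $C^{2,\gamma}$ near the homogeneous state. We prove uniqueness of classical equilibria whenever that state is a point of convexity, with no strictness, isotropy or restriction on the dimension. The bodies allowed include straight cantilevers and, for isotropic materials, curved ones. This extends results of Rosakis. The convexity condition is necessary if the homogeneous solution is also to minimize the energy in all these bodies. If it fails at second order and the complementing condition holds, some smooth shell has a second classical equilibrium. The main tool is a unique continuation theorem for nonlinear strongly elliptic systems.
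\end{abstract}
\end{frontmatter}

\section{Introduction}

The theorem of \citet{ks} concerns a star shaped body $\Om\subset\re^N$ whose whole boundary follows a homogeneous deformation $y_0(x)=F_0x$. If the stored energy $W$ is rank-one convex, and strictly quasiconvex at $F_0$, then $y_0$ is the only classical equilibrium. \citet{r} carried this over to mixed problems, with displacement given on a part $\cD$ of the boundary and traction on the rest $\cL$. He assumes the \emph{Partition Condition}, $x\cdot n\ge0$ on $\cD$ and $x\cdot n\le0$ on $\cL$, where $n$ is the outward unit normal. For dead loads he asks that $F_0$ be a point of convexity of $W$, and in addition that it be a strict one, or a natural state with a single energy well, or an isolated point of convexity in the principal stretches of an isotropic material in two or three dimensions (Theorem \ref{tr} below).

Here we enlarge both the class of states and the class of bodies, and we examine how far the remaining constitutive hypotheses are necessary. Notation is fixed in Section \ref{s2}. Most of the paper deals with dead loads.

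\begin{problemA}
For a given $F_0\in\lp$, determine the classical equilibria $y$ such that
$$y=F_0x\ \hbox{ on }\cD,\qquad S(\D y)n=S(F_0)n\ \hbox{ on }\cL .$$
\end{problemA}

\noindent Here $S=DW$ is the Piola stress. As in the two papers above, we start from Green's Identity. We use it only to show that $\D y=F_0$ on a piece of $\cD$, and then appeal to unique continuation. That property can fail for linear elliptic systems even with smooth coefficients \citep{pl}. We prove in Section \ref{s3} that it holds for nonlinear strongly elliptic systems when one of the two solutions is homogeneous (Theorem \ref{tuc}).

Our main result is Theorem \ref{tmain} in Section \ref{s4}. If $W$ is rank-one convex, and strongly elliptic and $C^{2,\gamma}$ near $F_0$, uniqueness holds at \emph{every} point of convexity, in every dimension and for any material symmetry. The Partition Condition is relaxed to a \emph{Flow Condition}, in which $x$ is replaced by the generator of a group of similarities. This admits a straight bar clamped at one end, which violates the Partition Condition for every choice of origin, and also curved and helical bars of isotropic material. An alternative hypothesis in the same theorem, for energies that are merely $C^2$, recovers all the uniqueness propositions of \citet{r}.

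Section \ref{s5} contains converses. The homogeneous deformation is the unique classical solution and an energy minimizer in all such bodies if and only if $F_0$ is a point of convexity (Theorem \ref{tiff}). If $D^2W(F_0)$ takes a negative value and satisfies the complementing condition, a second classical solution exists in a smooth shell that obeys the Partition Condition (Theorem \ref{tbif}). For isotropic materials these results identify the exact threshold in terms of principal stresses (Section \ref{s6}).

Section \ref{s7} treats live pressure on an isotropic body. Let $\ph(J)=W(J^{1/N}I)$.

\begin{problemB}
For a given $J_0>0$, determine the classical equilibria $y$ such that
$$y=J_0^{1/N}x\ \hbox{ on }\cD,\qquad S(\D y)n=\ph'(J_0)\cof(\D y)n\ \hbox{ on }\cL .$$
\end{problemB}

Section \ref{s8} gives examples. One shows that strong ellipticity at $F_0$ cannot be replaced by strict rank-one convexity. Another shows that the converse in Theorem \ref{tiff} is false if energy minimality is deleted from it. We also list there what remains open.

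Several ingredients are known. The conservation laws behind Green's Identity are in \citet{kst}. \citet{gt} develop such identities systematically and use them to exclude strong local minima. \citet{ta} and \citet{be} extend the Knops--Stuart theorem to less regular solutions. The combination of a Pohozaev identity with unique continuation is familiar for semilinear equations; see \citet{el} for translations and \citet{re} for general transformation groups. Unique continuation has been proved for scalar fully nonlinear equations by \citet{as}, and for quasiconformal envelopes of rigid sets of matrices by \citet{dgt}; neither result covers the systems considered here. Finally, \citet{sis} and \citet{ss} obtain uniqueness for mixed problems on general bodies, but subject to pointwise bounds on the equilibria. We impose no such bounds.

\section{Preliminaries}\label{s2}

Let $N\ge2$. The body $\Om\subset\re^N$ is the closure of a bounded connected open set to which the Divergence Theorem applies. Its boundary is the disjoint union of two relatively open $C^1$ hypersurfaces $\cD$ and $\cL$, with $\Om$ locally on one side of them, and a closed set $\Gamma$ of edges, of zero area. We write $\lin$ for the $N\times N$ tensors and $\lp$ for those with positive determinant. The stored energy is $W\in C^2(\lp)$. With $F_0\in\lp$ fixed, put $y_0(x)=F_0x$, $\sC=D^2W(F_0)$, and
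$$\hw(F)=W(F)-W(F_0)-S(F_0)\cdot(F-F_0),\qquad \hs(F)=S(F)-S(F_0),$$
$$\cE(F)=\hs(F)\cdot(F-F_0)-\hw(F).$$

\begin{definition}\label{d1}
(i) $W$ is (strictly) rank-one convex if it is (strictly) convex on every segment in $\lp$ whose endpoints differ by a tensor of rank one.

(ii) $F_0$ is a point of convexity of $W$ if $\hw\ge0$ on $\lp$. Its contact set is then $\cK=\{F\in\lp:\hw(F)=0\}$.

(iii) $\sC$ is strongly elliptic if $(a\otimes b)\cdot\sC(a\otimes b)>0$ for all $a,b\ne0$. We call $W$ regular at $F_0$ if $\sC$ is strongly elliptic and, for some $\gamma>0$,
$$\hs(F)=\sC(F-F_0)+O(|F-F_0|^{1+\gamma})\quad\hbox{as }F\to F_0 .$$

(iv) The contact set is nondegenerate if there are $\gamma>0$ and a subspace $V\subset\lin$ containing no tensor of rank one, such that $\dist(F-F_0,V)=O(|F-F_0|^{1+\gamma})$ as $F\to F_0$ in $\cK$.

(v) A map $y\in C^1(\Om,\re^N)$ is admissible if $\D y\in\lp$ on $\Om$ and $y=y_0$ on $\cD$. A classical equilibrium is a map $y\in C^1(\Om,\re^N)\cap C^2(\inter\Om,\re^N)$ with $\D y\in\lp$ on $\Om$ and $\diver S(\D y)=0$ in $\inter\Om$.
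\end{definition}

A strongly elliptic energy of class $C^{2,\gamma}$ is regular at every $F_0$. For admissible $y$, the potential energy of Problem A, measured from that of $y_0$, equals $\int_\Om\hw(\D y)\,dx$.

\begin{definition}\label{dsym}
A skew tensor $A$ is a symmetry of $(W,F_0)$ if $W(F_0QF_0^{-1}FQ^T)=W(F)$ for all $F\in\lp$ and all $Q=e^{tA}$, $t\in\re$.
\end{definition}

The tensor $A=0$ always qualifies. If $W$ depends only on the principal stretches, so does every skew $A$ that commutes with $F_0^TF_0$, because $F_0QF_0^{-1}$ is then a rotation.

\begin{lemma}[Green's Identity]\label{lg}
Let $\xi(x)=\alpha x+Ax+c$, where $\alpha\in\re$, $c\in\re^N$ and $A$ is a symmetry of $(W,F_0)$. Every solution $y$ of Problem A satisfies
\beq\label{gi}
N\alpha\int_\Om\hw(\D y)\,dx-\int_\cL(\xi\cdot n)\hw(\D y)\,dS+\int_\cD(\xi\cdot n)\cE(\D y)\,dS=0 .
\eeq
\end{lemma}

\begin{proof}
Let $u=y-y_0$ and $B=F_0AF_0^{-1}$. The linear map $F\mapsto F_0QF_0^{-1}FQ^T$ preserves $W$ and fixes $F_0$, so it preserves $\hw$. Differentiating at $t=0$ gives $\hs(F)\cdot(BF-FA)=0$. Since $BF_0=F_0A$, we have $\hs(\D y)\cdot(B\D u-\D u\,A)=0$. Define
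\beq\label{flux}
j=\hw(\D y)\,\xi+\hs(\D y)^T\bigl[\alpha u+Bu-(\D u)\xi\bigr].
\eeq
Because $\diver\hs(\D y)=0$ and $\tr A=0$,
$$\diver j=N\alpha\hw+\hs\cdot(B\D u-\D u\,A)=N\alpha\hw .$$
On $\cL$ we have $\hs n=0$, so $j\cdot n=(\xi\cdot n)\hw$. On $\cD$ we have $u=0$ and $\D u=a\otimes n$ for some vector field $a$, so $j\cdot n=-(\xi\cdot n)\cE$. Now apply the Divergence Theorem.
\end{proof}

\section{Unique Continuation from a Homogeneous State}\label{s3}

In this section $\sC$ is any constant strongly elliptic tensor.

\begin{theorem}\label{tuc}
Let $U\subset\re^N$ be open and connected, $u\in C^1(U,\re^N)$ and $f\in C(U,\lin)$. Suppose that (i) $\diver(\sC\D u)=\diver f$ in the sense of distributions, (ii) there are $c_0,\gamma,\delta_0>0$ such that $|f|\le c_0|\D u|^{1+\gamma}$ wherever $|\D u|\le\delta_0$, (iii) $u$ vanishes on a nonempty open set. Then $u=0$ on $U$.
\end{theorem}

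The idea is as follows. Where $u$ is small, it differs from a solution of the linear system by a higher power of its size. The logarithm of the size of such a solution is almost convex across thin layers, and this prevents it from reaching $-\infty$ within a finite distance. The exponent in the convexity estimate has to be arbitrarily close to $1/2$.

Write $x=(t,z)\in\re\times\re^{N-1}$. For $0<\eps<1/4$ and $K>1$ let
$$Q=\{-1-2\eps<t<1-2\eps,\ |z|<K\},\qquad Q^-=Q\cap\{t<-1-\eps\},\qquad \theta=\tfrac12-2\eps,$$
and let $Q^+$ be the open $\eps$-neighborhood of $Q$.

\begin{lemma}\label{llin}
There are $K$ and $C$, depending only on $\sC$ and $\eps$, such that every bounded solution of $\diver(\sC\D v)=0$ in $Q$ satisfies
$$|v(0)|\le C\bigl(\sup\nolimits_{Q^-}|v|\bigr)^{\theta}\bigl(\sup\nolimits_{Q}|v|\bigr)^{1-\theta}.$$
\end{lemma}

\begin{proof}
{\bf Step 1.} We construct kernels that decay fast in $z$. Let $p(\la,\eta)$ be the determinant of the acoustic tensor of $\sC$ at the wave vector $(\la,\eta)\in\re\times\re^{N-1}$. It is a homogeneous polynomial of degree $2N$ whose only real zero is the origin. For each real $\eta$, the polynomial $p(\cdot,\eta)$ has finitely many roots. Hence there is $s\in[1,1+\eps]$ such that $p(\la-is,\eta)\ne0$ for all real $\la$. The same $s$ serves for nearby $\eta$, and $s=1$ serves for all large $|\eta|$. By compactness and ellipticity, there are $c>0$, a partition of $\re^{N-1}$ into finitely many measurable sets $G_j$, and numbers $s_j\in[1,1+\eps]$, such that
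\beq\label{plow}
|p(\la-is_j,\eta)|\ge c(1+|\la|+|\eta|)^{2N}\quad\hbox{for }\la\in\re,\ \eta\in\mathbb C^{N-1},\ \dist(\eta,G_j)\le2c .
\eeq
Given an integer $k\ge1$, let $\phi_j$ be the convolution of the indicator function of $G_j$ with $k$ copies of a standard mollifier of radius $c/k$. These are the cutoffs of Ehrenpreis; see \citet[Sections 1.4 and 8.4]{ho}. They add up to $1$, and $\phi_j$ is supported within distance $c$ of $G_j$. Its directional derivatives of order $l\le k$ are bounded by $(C_1k)^l$, with $C_1$ independent of $k$. Put
$$E_j(t,z)=(2\pi)^{-N}\int_{\re^N} e^{-i(\la t+\eta\cdot z)}\frac{\phi_j(\eta)}{p(\la-is_j,\eta)}\,d\la\,d\eta .$$
By \eqref{plow} and Cauchy's estimates, directional $\eta$-derivatives of $1/p(\la-is_j,\eta)$ of order $l\le k$ are bounded by $C(k/c)^l(1+|\la|+|\eta|)^{-2N}$ on the support of $\phi_j$. This bound is integrable. Integrating by parts $k$ times in the direction of $z$, we get
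\beq\label{ker}
|E_j(t,z)|\le C\min\{1,(C_2k/|z|)^k\},\qquad C_2=C_1+1/c,
\eeq
with $C$ independent of $k$. We fix $K=1+4eC_2$.

{\bf Step 2.} Assume $\sup_Q|v|=1$ and let $m=\sup_{Q^-}|v|$. The map $v$ is smooth and each component solves $p(-i\D)v=0$. Take $\chi\in C_0^\infty(Q)$ equal to $1$ where $-1-\frac32\eps\le t\le1-3\eps$ and $|z|\le K-1$, and let $g=p(-i\D)(\chi v)$. Then $g$ vanishes on that set. Interior elliptic estimates give $|g|\le C$ everywhere and $|g|\le Cm$ for $t\le-1-\frac32\eps$.

Let $\tau\ge1$. In the Fourier inversion formula for $\chi v$ at the origin, scale the frequency by $\tau$, insert $\sum_j\phi_j(\eta)=1$, and in the $j$th term shift the path of integration from $\la$ to $\la-is_j$. The shift is allowed because $\chi v$ is smooth with compact support. The result is
$$v(0)=\tau^{-N}\sum_j\int_QE_j(\tau t,\tau z)\,e^{-\tau s_jt}g(t,z)\,dt\,dz .$$
Choose $k$ with $3\tau\le k\le4\tau$. By \eqref{ker}, $|E_j(\tau t,\tau z)|\le Ce^{-3\tau}$ for $|z|\ge K-1$. Also $e^{-\tau s_jt}$ is at most $e^{(1+4\eps)\tau}$ on $Q$, and at most $e^{-(1-3\eps)\tau}$ for $t\ge1-3\eps$. The bottom, top and lateral parts of the support of $g$ therefore contribute
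$$|v(0)|\le C\bigl(me^{(1+4\eps)\tau}+e^{-(1-3\eps)\tau}+e^{-(2-4\eps)\tau}\bigr)\le C\bigl(me^{(1+4\eps)\tau}+e^{-(1-4\eps)\tau}\bigr).$$
If $0<m\le e^{-2}$, take $e^{-2\tau}=m$ to obtain $|v(0)|\le Cm^\theta$. If $m=0$, let $\tau\to\infty$. If $m>e^{-2}$ there is nothing to prove.
\end{proof}

\begin{lemma}\label{lnon}
Let $K$ be as in Lemma \ref{llin}. There are $\delta_1\in(0,\delta_0]$ and $C$, depending only on $\sC,\eps,c_0,\gamma,\delta_0$, with the following property. Suppose that $u,f$ satisfy (i) and (ii) of Theorem \ref{tuc} on $Q^+$, that $|\D u|\le\delta_1$ and $|u|\le M$ on $Q^+$, and that $|u|\le m$ on $Q^-$. Then
$$|u(0)|\le C(m+M^{1+\gamma})^\theta M^{1-\theta}.$$
\end{lemma}

\begin{proof}
Let $\ell=2N(1+\gamma)$, and let $\|\cdot\|_B$ denote the $L^\ell$ mean over a ball $B$. The interior Calder\'on--Zygmund estimate for $\diver(\sC\D\,\cdot\,)$ on concentric balls reads
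$$\rho\|\D u\|_{B_\rho}\le C\sup\nolimits_{B_{2\rho}}|u|+C\rho\|f\|_{B_{2\rho}} .$$
Let $H<\infty$ be the supremum of the left side over all balls with $B_{4\rho}\subset Q^+$. Cover $B_{2\rho}$ by a fixed number of balls of radius $\rho/2$ centered in it. These balls also compete in the supremum. Since $|f|\le c_0\delta_1^\gamma|\D u|$, we find $H\le CM+Cc_0\delta_1^\gamma H$. For small $\delta_1$ this gives $H\le CM$, so $\|\D u\|_{L^\ell(Q)}\le CM$. Hence
$$\|f\|_{L^{2N}(Q)}\le C\mu,\qquad \mu=\min\{M,M^{1+\gamma}\}.$$
Let $w$ be the convolution of $\diver(1_Qf)$ with the fundamental matrix of $\diver(\sC\D\,\cdot\,)$. The gradient of that matrix is $O(|x|^{1-N})$, so H\"older's inequality gives $|w|\le C\mu$ on $Q$. Apply Lemma \ref{llin} to $v=u-w$, and use $\mu\le\mu^\theta M^{1-\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tuc}]
{\bf Step 1.} Suppose $u\not\equiv0$. Since $U$ is connected, $u$ vanishes on some ball whose boundary contains a point of $\supp u$ in $U$. Take this point as the origin, with the $t$-axis along the outward normal of the ball. Then $u(0)=0$, $\D u(0)=0$, and $t\ge-C|z|^2$ on $\supp u$ near the origin.

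Let $q=\sqrt{1+\gamma/2}>1$ and fix $\eps$ so small that
\beq\label{theta}
\theta(q+1)>1 .
\eeq
With $K$ from Lemma \ref{llin}, put $\kappa=\eps/(K+\eps)$ and $\psi(t,z)=t+\kappa|z|$. This function is subadditive and positively homogeneous, with $\psi\le1$ on $Q^+$ and $\psi\le-1$ on $Q^-$. Choose a ball $B\subset U$ about the origin so small that $|\D u|\le\delta_1$ on $B$ and $t\ge-\kappa|z|/2$ on $B\cap\supp u$. On the latter set $|x|\le C\psi(x)$. Define
$$M(r)=\sup\{|u(x)|:x\in B,\ \psi(x)\le r\}.$$
Then $M$ is nondecreasing, $M(r)=0$ for $r\le0$, $M(r)>0$ for $r>0$, and $M(r)=o(r)$ as $r\to0$. Translation along the $t$-axis shows that $M$ is continuous for small $r$.

Let $r,h>0$ be small and let $x_0\in B\cap\supp u$ with $\psi(x_0)\le r$. Then $x_0+hQ^+\subset B$. Lemma \ref{lnon}, applied to $u(x_0+hx)/h$, yields
\beq\label{three}
M(r)\le C\bigl[M(r-h)+h^{-\gamma}M(r+h)^{1+\gamma}\bigr]^\theta M(r+h)^{1-\theta}.
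\eeq
With $h=r$ this gives $M(r)\le C(M(2r)/r)^{\gamma\theta}M(2r)\le M(2r)/8$ for small $r$. Consequently
\beq\label{flat}
M(r)=O(r^3).
\eeq

{\bf Step 2.} Let $m_k=\exp(-q^k)$, so that $m_{k+1}=m_k^q$. For large $k$ choose $r_k>0$ with $M(r_k)=m_k$. The $r_k$ decrease strictly to $0$. Put $h_k=r_k-r_{k+1}$. We claim that for all large $k$,
\beq\label{claim}
h_k\ge m_k^{1/2}\quad\Longrightarrow\quad h_{k+1}>h_k .
\eeq
Indeed, suppose $h_k\ge m_k^{1/2}$ and $h_{k+1}\le h_k$, and use \eqref{three} with $r=r_{k+1}$ and $h=h_k$. Here $r-h\le r_{k+2}$ and $r+h=r_k$. Both terms in the bracket are then at most $m_k^{1+\gamma/2}=m_k^{q^2}$, so
$$m_k^{q}\le Cm_k^{\theta q^2+1-\theta}.$$
By \eqref{theta}, $\theta q^2+1-\theta-q=(q-1)[\theta(q+1)-1]>0$. The last display is thus false for large $k$, which proves \eqref{claim}.

If $h_k\ge m_k^{1/2}$ for one large $k$, then \eqref{claim} shows by induction that the $h_k$ increase from there on. This contradicts $h_k\to0$. So $h_k<m_k^{1/2}$ for all large $k$, and $r_k=\sum_{l\ge k}h_l\le2m_k^{1/2}$. Then $M(r_k)\ge r_k^2/4$, which contradicts \eqref{flat}.
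\end{proof}

\section{The Mixed Displacement/Dead-Load Problem}\label{s4}

The known results on Problem A are the following. For isotropic $W$ we write $W(F)=\Phi(\la(F))$, where $\la(F)$ lists the principal stretches, and $\la^0=\la(F_0)$.

\begin{theorem}[{\citealp[Propositions 3.5, 3.6, 4.3]{r}}]\label{tr}
Assume the Partition Condition, that $W$ is rank-one convex, and that $F_0$ is a point of convexity. Then $y_0$ is the only solution of Problem A in each of these cases: (a) $F_0=I$, $S(I)=0$ and $\cK$ is the rotation group; (b) $\cK=\{F_0\}$; (c) $N\le3$, $W$ is isotropic and strictly rank-one convex, and $\Phi$ is strictly convex near $\la^0$.
\end{theorem}

\begin{definition}\label{dflow}
The body satisfies the Flow Condition if there is a field $\xi(x)=\alpha x+Ax+c$, with $\alpha\ge0$ and $A$ a symmetry of $(W,F_0)$, such that
$$\xi\cdot n\ge0\ \hbox{ on }\cD,\qquad \xi\cdot n\le0\ \hbox{ on }\cL,$$
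and $\xi\cdot n$ does not vanish identically on $\cD\cup\cL$.
\end{definition}

Since $\int_{\po}\xi\cdot n\,dS=N\alpha|\Om|\ge0$, the last clause is automatic if $\alpha>0$. In every case $\xi\cdot n>0$ on a nonempty relatively open part of $\cD$. The Partition Condition is the case $\xi=x$.

\begin{lemma}\label{lkey}
Suppose that (i) the Flow Condition holds, (ii) $W$ is rank-one convex, (iii) $W$ is regular at $F_0$. Then every solution $y\ne y_0$ of Problem A satisfies
\beq\label{neg}
N\alpha\int_\Om\hw(\D y)\,dx+\int_\cL|\xi\cdot n|\,\hw(\D y)\,dS<0 .
\eeq
\end{lemma}

\begin{proof}
On $\cD$ we have $\D y=F_0+a\otimes n$. The segment from $F_0$ to $\D y$ lies in $\lp$, because the determinant is affine along it. With $g(t)=\hw(F_0+ta\otimes n)$,
$$\cE(\D y)=g'(1)-g(1)=\int_0^1t\,g''(t)\,dt .$$
By (ii) this is nonnegative, and by (iii) it is positive unless $a=0$. Suppose \eqref{neg} fails. Then \eqref{gi} forces $a=0$ at all points of $\cD$ where $\xi\cdot n>0$.

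Take a small open ball $B$ about such a point, and extend $u=y-y_0$ by zero to $B\setminus\Om$. The extension is $C^1$ on the connected open set $U=B\cup\inter\Om$. The field $\hs(F_0+\D u)$ is continuous on $U$, vanishes on $B\setminus\inter\Om$, and is therefore weakly divergence free on $U$. By (iii), Theorem \ref{tuc} applies with $f=\sC\D u-\hs(F_0+\D u)$. It gives $y=y_0$.
\end{proof}

\begin{theorem}\label{tmain}
Let $N\ge2$. Suppose that (i) the Flow Condition holds, (ii) $W$ is rank-one convex, (iii) $F_0$ is a point of convexity of $W$, (iv) either $W$ is regular at $F_0$, or else $\alpha>0$ and the contact set is nondegenerate. Then $y_0$ is the only solution of Problem A.
\end{theorem}

\begin{proof}
If $W$ is regular at $F_0$, then \eqref{neg} is incompatible with (iii), and we are done.

Assume the other alternative, and let $y$ be a solution. All three terms in \eqref{gi} are nonnegative and $\alpha>0$, so $\D y\in\cK$ throughout $\Om$. At a point of $\cD$, (ii) and (iii) imply that $F_0+ta\otimes n\in\cK$ for $0\le t\le1$. Letting $t\to0$ in Definition \ref{d1}(iv) gives $a\otimes n\in V$, hence $a=0$. Extend $u=y-y_0$ by zero across a piece of $\cD$ as before. Let $\Pi$ be the orthogonal projection of $\lin$ onto $V^\perp$. It is strongly elliptic because $V$ contains no tensor of rank one, and $|\Pi\D u|\le C|\D u|^{1+\gamma}$ where $\D u$ is small. Theorem \ref{tuc}, with $\Pi$ in place of $\sC$ and $f=\Pi\D u$, gives $u=0$.
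\end{proof}

The second alternative in (iv) includes case (a) of Theorem \ref{tr}, with $V$ the skew tensors, and case (b), with $V=\{0\}$. It includes case (c) by Proposition \ref{pold} below.

When the loaded boundary is tangent to $\xi$, for instance a cone with vertex at the origin, convexity is not needed.

\begin{proposition}\label{pcone}
Suppose that (i) the Flow Condition holds with $\alpha>0$ and $\xi\cdot n=0$ on $\cL$, (ii) $W$ is rank-one convex, (iii) $W$ is regular at $F_0$. Then any solution $y\ne y_0$ of Problem A has strictly less potential energy than $y_0$. In particular, if $y_0$ minimizes the potential energy among admissible maps, it is the only solution.
\end{proposition}

\begin{proof}
Inequality \eqref{neg} reduces to $\int_\Om\hw(\D y)\,dx<0$.
\end{proof}

For $\cL=\emptyset$ this is a version of the Knops--Stuart theorem in which minimality need not be strict.

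\begin{remark}
Theorem \ref{tmain} tolerates singularities at the edges $\Gamma$. Let $y$ be $C^1$ only on $\Om\setminus\Gamma$, and suppose that the field \eqref{flux} satisfies
$$\liminf_{\delta\to0}\ \delta^{-1}\int_{\{x\in\Om:\ \dist(x,\Gamma)<2\delta\}}|j|\,dx=0 .$$
Apply the Divergence Theorem to $\chi_\delta j$, where $\chi_\delta=\min\{1,(\dist(x,\Gamma)/\delta-1)_+\}$. The three integrands in \eqref{gi}, taken with their signs, are nonnegative, so \eqref{gi} follows by monotone convergence. The rest of the proof is unchanged.
\end{remark}

\section{Necessity of Convexity}\label{s5}

Given a positive real-analytic function $\rho$ on the unit sphere and $s>1$, define the \emph{shell}
$$\Om_s=\{r\omega:|\omega|=1,\ \rho(\omega)\le r\le s\rho(\omega)\}.$$
Let $\cL$ be its inner boundary and $\cD_s=s\cL$ its outer one. Then $x\cdot n>0$ on $\cD_s$ and $x\cdot n<0$ on $\cL$, so every shell satisfies the Partition Condition. The next lemma uses a thin spike of material that projects into the cavity. Local test fields at a free boundary are used in a similar spirit by \citet{bm}.

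\begin{lemma}\label{lspike}
Let $\Upsilon\in C(\lp)$ with $\Upsilon(F_0)=0$ and $\Upsilon(F_1)<0$ for some $F_1$. There are a shell $\Om_s$ and $v\in C^\infty(\Om_s,\re^N)$, vanishing near $\cD_s$, such that $F_0+\D v\in\lp$ on $\Om_s$ and $\int_{\Om_s}\Upsilon(F_0+\D v)\,dx<0$.
\end{lemma}

\begin{proof}
Choose a smooth path $F:\re\to\lp$ equal to $F_1$ near $-\infty$ and to $F_0$ near $+\infty$. If $\delta>0$ is small, $g(x)=F(\delta\log|x|)x$ has $\D g\in\lp$ everywhere. After a shift of the path parameter, $g(x)=F_1x$ for $|x|\le3$ and $g(x)=F_0x$ for large $|x|$.

Fix a unit vector $e$ and a small $\eps>0$. Let $\rho_\eps(\omega)=1$ if $|\omega-e|<\eps$, and $\rho_\eps(\omega)=2$ otherwise. On the open set $O=\{r\omega:r>\rho_\eps(\omega)\}$ define
$$y(x)=2F_0e+\begin{cases}F_1(x-2e),&|x|\le2,\\ \eps\,g\bigl((x-2e)/\eps\bigr),&|x|>2.\end{cases}$$
The two formulas agree near the base of the spike $O\cap\{|x|\le2\}$, so $y$ is smooth. Its gradient ranges in a compact subset of $\lp$ that is independent of $\eps$. It equals $F_1$ on the spike, whose volume is at least $c\eps^{N-1}$. It equals $F_0$ on the rest of $O$, except on a set of volume $O(\eps^N)$. Hence $\int_O\Upsilon(\D y)\,dx<0$ for small $\eps$. Now take an analytic $\rho>\rho_\eps$ close to $\rho_\eps$ in $L^1$, take $s$ large, and let $v=y-y_0$.
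\end{proof}

\begin{theorem}\label{tiff}
Let $W$ be rank-one convex and regular at $F_0$. The following are equivalent.

(a) $F_0$ is a point of convexity of $W$.

(b) In every body that satisfies the Flow Condition, $y_0$ is the only solution of Problem A and minimizes the potential energy among admissible maps.

(c) The statement in (b) holds in every shell.
\end{theorem}

\begin{proof}
Theorem \ref{tmain} and $\hw\ge0$ show that (a) implies (b), and (b) implies (c). If (a) fails, Lemma \ref{lspike} with $\Upsilon=\hw$ shows that (c) fails.
\end{proof}

Next we produce a second \emph{classical} solution. We say that $\sC$ satisfies the \emph{complementing condition} if, for every unit vector $n$ and every $\eta\perp n$ with $\eta\ne0$, the problem
$$\diver(\sC\D w)=0\ \hbox{ for }x\cdot n<0,\qquad(\sC\D w)n=0\ \hbox{ for }x\cdot n=0$$
has no nonzero bounded solution of the form $\phi(x\cdot n)e^{i\eta\cdot x}$. This is the usual ellipticity requirement on the traction boundary condition \citep{sp}. It is an open condition on strongly elliptic tensors.

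\begin{theorem}\label{tbif}
Suppose that (i) $W$ is $C^\infty$ near $F_0$, (ii) $\sC$ is strongly elliptic and satisfies the complementing condition, (iii) $G\cdot\sC G<0$ for some $G\in\lin$. Then Problem A has a solution other than $y_0$ in some shell.
\end{theorem}

The bifurcation parameter in the proof is the size of the domain, as in the work of \citet{pw} on semilinear Dirichlet problems, which builds on \citet{sm}.

\begin{proof}
{\bf Step 1.} We prepare a test field. Lemma \ref{lspike}, with $\Upsilon(F)=(F-F_0)\cdot\sC(F-F_0)$, gives $\rho$, $s_2>1$ and a smooth $v$ that vanishes near $\cD_{s_2}$, with
\beq\label{vneg}
\int_{\Om_{s_2}}\D v\cdot\sC\D v\,dx<0 .
\eeq
By $C^1$ approximation we may take $v$ to be a polynomial near $\cL$. The surface $\cL$ is compact, analytic and noncharacteristic. The Cauchy--Kovalevskaya theorem provides a solution $\tilde v$ of $\diver(\sC\D\tilde v)=0$ near $\cL$, with $\tilde v=v$ and $(\sC\D\tilde v)n=0$ on $\cL$. Replace $v$ by $v+\chi(\tilde v-v)$, where $\chi=1$ near $\cL$, $\chi=0$ beyond distance $\delta$ from $\cL$, and $|\D\chi|\le C/\delta$. The gradient of the correction is bounded and supported in a set of volume $O(\delta)$, so \eqref{vneg} persists for small $\delta$. Now $(\sC\D v)n=0$ on $\cL$, and $f:=\diver(\sC\D v)$ vanishes on $\Om_{s_1}$ for some $s_1\in(1,s_2)$.

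{\bf Step 2.} We find a shell in which the linearized problem has a nonzero solution. Fix $0<\beta<1$ and let
$$X_s=\{w\in C^{2,\beta}(\Om_s):w=0\hbox{ on }\cD_s\},\qquad Y_s=C^\beta(\Om_s)\times C^{1,\beta}(\cL),$$
$$\cA_sw=\bigl(-\diver(\sC\D w),\ (\sC\D w)n|_\cL\bigr).$$
By (ii) this is an elliptic boundary value problem. Thus $\cA_s:X_s\to Y_s$ is Fredholm, solutions with smooth data are smooth, and the range is defined by finitely many smooth linear conditions (\citealp{adn}; \citealp[Section 20.1]{ho}). Since $\sC$ is symmetric, Green's formula identifies the range as the annihilator of the kernel $Z_s$ under the pairing
$$\langle(f_1,f_2),\phi\rangle=\int_{\Om_s}f_1\cdot\phi\,dx+\int_\cL f_2\cdot\phi\,dS .$$
For $w\in X_s$ we have $\D w=a\otimes n$ on $\cD_s$, and therefore
$$q_s(w):=\frac1s\int_{\cD_s}(x\cdot n)\,\D w\cdot\sC\D w\,dS\ge0 .$$

Suppose that $Z_s=\{0\}$ for all $s\in[s_1,s_2]$. Let $w_s$ solve $\cA_sw_s=(f,0)$. Pulling back to a fixed shell shows that $w_s$ is smooth in $(s,x)$. Its $s$-derivative $\dot w$ solves the homogeneous system, has zero traction on $\cL$, and equals $-(x\cdot n)a/s$ on $\cD_s$. In particular $\int_{\Om_s}\D w_s\cdot\sC\D\dot w\,dx=0$. Hence $\Theta(s)=\int_{\Om_s}f\cdot w_s\,dx$ satisfies
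$$\Theta'(s)=\int_{\Om_s}f\cdot\dot w\,dx=-\int_{\cD_s}(\sC\D w_s)n\cdot\dot w\,dS=q_s(w_s)\ge0 .$$
But $w_{s_1}=0$ and $w_{s_2}=-v$. So $\Theta(s_1)=0$, while $\Theta(s_2)$ is the negative number in \eqref{vneg}. This contradiction shows that $Z:=Z_{s_0}\ne\{0\}$ for some $s_0$.

The form $q_{s_0}$ is positive definite on $Z$. Indeed, if $q_{s_0}(\phi)=0$ with $\phi\in Z$, then $\D\phi=0$ on $\cD_{s_0}$, and $\phi=0$ by Theorem \ref{tuc} applied to its extension by zero.

{\bf Step 3.} We reduce to finitely many dimensions. For $s$ near $s_0$, take diffeomorphisms $\Psi_s:\Om_{s_0}\to\Om_s$, smooth in $s$, equal to the identity near $\cL$ and to $sx/s_0$ near $\cD_{s_0}$, with $\Psi_{s_0}$ the identity. For small $u\in X_{s_0}$ let
$$I(s,u)=\int_{\Om_s}\hw\bigl(F_0+\D(u\circ\Psi_s^{-1})\bigr)\,dx .$$
Then $D_uI(s,u)=\langle\cG(s,u),\cdot\,\rangle$, where $\cG$ is a smooth map into $Y_{s_0}$ with $\cG(s,0)=0$ and $D_u\cG(s_0,0)=\cA_{s_0}$. Zeros of $\cG(s,\cdot)$ give solutions of Problem A in $\Om_s$.

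Let $X'$ be the $L^2$-orthogonal complement of $Z$ in $X_{s_0}$. The space $Y_{s_0}$ is the direct sum of the range of $\cA_{s_0}$ and $Z\times\{0\}$. The Implicit Function Theorem gives a smooth $h(s,z)\in X'$, for $(s,z)$ near $(s_0,0)$ in $\re\times Z$, such that
$$\cG\bigl(s,z+h(s,z)\bigr)=\bigl(\zeta(s,z),0\bigr),\quad\zeta(s,z)\in Z,\quad h(s,0)=0,\quad D_zh(s_0,0)=0 .$$
The $L^2$ gradient in $z$ of $g(s,z)=I(s,z+h(s,z))$ is $\zeta(s,z)$. Thus nonzero critical points of $g(s,\cdot)$ yield solutions other than $y_0$.

Write $b_s=D_u^2I(s,0)$. The Hessian of $g(s,\cdot)$ at $0$, evaluated at $\phi\in Z$, is $b_s(\phi_s,\phi_s)$ with $\phi_s=\phi+D_zh(s,0)\phi=\phi+O(s-s_0)$. Since $b_{s_0}(\phi,\cdot)=0$, this equals $(s-s_0)\,\partial_sb_s(\phi,\phi)|_{s_0}+O((s-s_0)^2|\phi|^2)$. The $s$-derivative of $\phi\circ\Psi_s^{-1}$ at $s_0$ equals $-(\D\phi)x/s_0$ on $\cD_{s_0}$. The transport theorem and an integration by parts give
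$$\partial_sb_s(\phi,\phi)|_{s_0}=q_{s_0}(\phi)-2q_{s_0}(\phi)=-q_{s_0}(\phi).$$
So, for $s$ near $s_0$, the origin is a nondegenerate minimum of $g(s,\cdot)$ if $s<s_0$ and a nondegenerate maximum if $s>s_0$.

Suppose that it were the only critical point in a fixed small closed ball, for all $s$ near $s_0$. It would then be the maximal invariant set of the downward gradient flow in that ball. By the continuation theorem of \citet{co}, its homotopy index would not depend on $s$. But the index is a sphere of dimension $0$ for $s<s_0$, and of dimension $\dim Z\ge1$ for $s>s_0$. Hence nonzero critical points exist.
\end{proof}

\section{Isotropic Materials}\label{s6}

Let $W(F)=\Phi(\la(F))$ with $\Phi$ symmetric, and let $\sigma_i=\partial\Phi/\partial\la_i(\la^0)$. By a result of \citet{s}, quoted in \citet[Lemma 4.1]{r}, $F_0$ is a point of convexity of $W$ if and only if $\la^0$ is a point of convexity of $\Phi$ and
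\beq\label{pair}
\sigma_i+\sigma_j\ge0\quad\hbox{for all }i\ne j .
\eeq

\begin{proposition}\label{piso}
Suppose that (i) $W$ is isotropic, rank-one convex and $C^\infty$ near $F_0$, (ii) $\sC$ is strongly elliptic and satisfies the complementing condition, (iii) $\la^0$ is a point of convexity of $\Phi$. Then $y_0$ is the only solution of Problem A in every body satisfying the Flow Condition if and only if \eqref{pair} holds.
\end{proposition}

\begin{proof}
Sufficiency follows from Theorem \ref{tmain}. For necessity we may take $F_0=\diag\la^0$. Let $G=e_i\otimes e_j-e_j\otimes e_i$. In passing from $F_0$ to $F_0+tG$, the $i$th and $j$th stretches keep their difference, and their sum becomes $\sqrt{(\la_i^0+\la_j^0)^2+4t^2}$. Therefore
$$G\cdot\sC G=2(\sigma_i+\sigma_j)/(\la_i^0+\la_j^0).$$
If \eqref{pair} fails, Theorem \ref{tbif} applies.
\end{proof}

The necessity part does not use (iii). Near a natural state with positive definite linear elasticity, (ii) holds by openness. Thus every sufficiently small uniaxial compression destroys uniqueness in some shell.

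The next result shows that Theorem \ref{tmain} contains Theorem \ref{tr}(c) and extends it to all $N$.

\begin{proposition}\label{pold}
Suppose that (i) $W$ is isotropic and strictly rank-one convex, (ii) $F_0$ is a point of convexity, (iii) $\la^0$ is an isolated zero of $\widehat\Phi(\la)=\Phi(\la)-\Phi(\la^0)-\sigma\cdot(\la-\la^0)$. Then the contact set is nondegenerate.
\end{proposition}

\begin{proof}
Take $F_0=\Lambda=\diag\la^0$ with ordered entries, so that $S(F_0)=\Sigma=\diag\sigma$. By (ii), the $\sigma_i$ are ordered in the same way and satisfy \eqref{pair}. Then $\Sigma\cdot F\le\sigma\cdot\la(F)$ on $\lp$, with $\la(F)$ so ordered \citep[Lemma 1.3]{r97}. As in \citet{r}, this gives $\hw(F)\ge\widehat\Phi(\la(F))\ge0$. By (iii), the part of $\cK$ near $\Lambda$ lies in the smooth compact manifold of all $Q\Lambda R$ with $Q,R$ rotations. Its tangent space at $\Lambda$ is
$$T=\{A_1\Lambda+\Lambda A_2:A_1,A_2\hbox{ skew}\}.$$
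On $\cK$ we have $S(F)=\Sigma$. Since $S(F)F^T$ and $F^TS(F)$ are symmetric, $G=F-\Lambda$ lies in the subspace $T'$ on which $G\Sigma$ and $\Sigma G$ are symmetric. With $V=T\cap T'$, it follows that $\dist(G,V)\le C\dist(G,T)=O(|G|^2)$.

Suppose that $G\in V$ has rank one. Its diagonal vanishes, so $G_{ij}\ne0$ for some $i\ne j$, and $G_{ij}G_{ji}=G_{ii}G_{jj}=0$ gives $G_{ji}=0$. Membership in $T'$ forces $\sigma_i=\sigma_j=0$. The strict Baker--Ericksen inequalities, which follow from (i), then give $\la_i^0=\la_j^0$. Now $G\in T$ implies $G_{ji}=-G_{ij}$, a contradiction.
\end{proof}

\section{The Mixed Displacement/Cauchy-Pressure Problem}\label{s7}

Let $W$ be isotropic and $F_0=J_0^{1/N}I$. Following \citet{r}, put $W_*(F)=W(F)-\ph'(J_0)\det F$. Then $DW_*(F_0)=0$. Since $\cof\D y$ is divergence free, Problem B for $W$ is Problem A for $W_*$. Passing from $W$ to $W_*$ does not affect rank-one convexity or regularity at $F_0$, and every skew tensor is a symmetry of $(W_*,F_0)$. By isotropy,
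$$D^2W_*(F_0)G=\mu(G+G^T)+\nu(\tr G)I$$
for some constants $\mu,\nu$.

\begin{proposition}\label{pB}
Let $W$ be isotropic.

(a) Suppose that (i) the Flow Condition holds, with any skew $A$, (ii) $W$ is rank-one convex, (iii) $J_0$ is a point of convexity of $\ph$, (iv) either $W$ is regular at $F_0$, or else $\alpha>0$ and $W$ is strictly rank-one convex. Then $y_0$ is the only solution of Problem B.

(b) Suppose that $W$ is $C^\infty$ near $F_0$, $\sC$ is strongly elliptic, and $\ph''(J_0)<0$. If $N\ge3$, assume also that $\mu+\nu\ne0$. Then Problem B has a second solution in some shell.
\end{proposition}

\begin{proof}
(a) We have $W(F)\ge\ph(\det F)$, with strict inequality for nonconformal $F$ if $W$ is strictly rank-one convex; this is due to \citet{mi}. No growth condition is needed here. Indeed, let $l_i=\log\la_i(F)$, with mean $\bar l$, and follow the path $\log\la_i(t)=\bar l+t(l_i-\bar l)$, $0\le t\le1$. With $\Phi_i=\partial\Phi/\partial\la_i$,
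$$\frac{d\Phi}{dt}=\frac1N\sum_{i<j}(\la_i\Phi_i-\la_j\Phi_j)(l_i-l_j),$$
and the (strict) Baker--Ericksen inequalities give the claim.

By (iii), $F_0$ therefore minimizes $W_*$. In the strict case the contact set consists of conformal tensors. These form a smooth manifold whose tangent space at $F_0$ is spanned by $I$ and the skew tensors. That space contains no $a\otimes b\ne0$, because the symmetric part of $a\otimes b$ has the distinct eigenvalues $(a\cdot b\pm|a||b|)/2$. So the contact set is nondegenerate. In either case Theorem \ref{tmain} applies to $W_*$.

(b) The number $I\cdot D^2W_*(F_0)I=N(2\mu+N\nu)$ has the sign of $\ph''(J_0)$. For $N=2$ this also gives $\mu+\nu\ne0$. For a strongly elliptic tensor of this isotropic form, the complementing condition is equivalent to $\mu+\nu\ne0$; see \citet{sp}. Apply Theorem \ref{tbif} to $W_*$.
\end{proof}

Part (a) contains Proposition 5.3 of \citet{r}.

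\section{Remarks and Examples}\label{s8}

\subsection{Flow Condition Examples}

Let $\Om$ be a straight bar of any cross section, with $\cD$ one of its ends. The Flow Condition holds with $\xi$ the constant axial vector that points out through $\cD$. The Partition Condition fails for every origin, since the integral of $x\cdot n$ over the lateral surface is $(N-1)|\Om|>0$. Thus the taper required in \citet[Section 6.2]{r} can be dispensed with.

Now let $W$ be isotropic and let $F_0$ be a dilatation, so that any skew $A$ may be used. Sweep a cross section along the flow of $Ax+c$, without self-contact, and clamp the final section. The result is a circular arch or a helical spring, and it satisfies the Flow Condition. With $\alpha>0$ and $\cL=\emptyset$ one obtains spiral regions that are not star shaped.

Neither side condition in Definition \ref{dflow} can be dropped. The annulus of \citet[Section 6.4]{r}, which has two solutions, meets the sign conditions with $\xi=-x$. A fully clamped annulus meets them with the tangential field $\xi=Ax$, and it has twisted equilibria \citep{ps}.

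\subsection{A Neo-Hookean Energy}

Let $N=2$ and $W(F)=\frac12|F|^2+(\det F)^{-m}/m$ with $m\ge1$, the example of \citet{r}. It is strongly elliptic and $\Phi$ is convex. With $J=\det F_0$, condition \eqref{pair} reads $J\ge1$. Put
$$\kappa=(m+1)J^{-m-2},\quad\varpi=J^{-m-1},\quad M=\cof F_0,\quad H=I+\kappa M^TM,\quad\Delta=\sqrt{\det H}.$$
Then $\sC G=G+\kappa(M\cdot G)M-\varpi\cof G$. The decaying waves $be^{i\zeta\cdot x}$ in a half-plane have either $\zeta\cdot\zeta=0$ and $b\cdot M\zeta=0$, or $\zeta\cdot H\zeta=0$ and $b=M\zeta$. Substituting them in $(\sC\D w)n$, one finds that for every $n$ and $|\eta|=1$ the map from boundary displacement to traction has determinant
$$d(F_0)=\frac{2\varpi\kappa J+\tr H+\Delta-1}{\Delta+1}-\varpi^2 .$$
When the two waves coincide, the formula holds by continuity. The complementing condition is $d\ne0$. Since $d$ is analytic and $d(I)=4\kappa/(\kappa+2)>0$, it fails only on a closed null set. So uniqueness holds in all bodies satisfying the Flow Condition when $\det F_0\ge1$. It fails in some shell for every $F_0$ with $\det F_0<1$ outside that null set.

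\subsection{Loss of Strong Ellipticity and Nonuniqueness}\label{s83}

We show that hypothesis (iv) of Theorem \ref{tmain} cannot be omitted, even for smooth, isotropic, strictly rank-one convex energies. The use of determinants of differences in the construction is borrowed from \citet{sv}.

Let $N=2$, identify $\re^2$ with $\mathbb C$, and write $Fx=px+q\bar x$, so that $\det F=|p|^2-|q|^2$. Let $k(t)=1-t+t^2$ for $0\le t\le\frac12$ and $k(t)=\frac34$ for $t\ge\frac12$. Then $0<k\le1$ and $|k(t)-k(t')|<|t-t'|$ for $t\ne t'$. Let $\Theta(r)=0$ for $r\le0$ and $\Theta'(r)=e^{-1/r}$ for $r>0$, with $\Theta$ continuous. Let $\mathfrak m$ be the standard Gaussian measure on $\mathbb C$, and define
$$W(F)=3|p|+\int\Theta(\omega_\zeta)\,d\mathfrak m(\zeta),\qquad\omega_\zeta=\bigl(|p|-k(|\zeta|)\bigr)^2-|q-\zeta|^2 .$$
This is smooth on $\lp$. It depends only on $|p|$ and $|q|$, so it is isotropic and frame indifferent.

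A rank-one segment in $\lp$ has the form $(p+sp_1,q+sq_1)$ with $|p_1|=|q_1|=1$. Let $a(s)=|p+sp_1|$, and denote $s$-derivatives by primes. Then $a''\ge0$ and $\omega_\zeta''=-2k(|\zeta|)a''$. Since $0\le\Theta'<1$,
$$W''\ge a''+\int\Theta''(\omega_\zeta)(\omega_\zeta')^2\,d\mathfrak m(\zeta).$$
Either $a''>0$ on the whole segment, or $a'=\pm1$ on it. In the latter case $\omega_\zeta'$ is strictly increasing as $\zeta$ moves in the direction $q_1$, so it is nonzero for almost all $\zeta$. Moreover $a(s)=k(|q+sq_1|)$ for at most one $s$. For every other $s$ we have $\omega_\zeta>0$ when $\zeta$ is near $q+sq_1$, and hence $W''>0$. Thus $W$ is strictly rank-one convex.

Next, $W(F)-\frac32\tr F=3(|p|-\mathrm{Re}\,p)+\int\Theta(\omega_\zeta)\,d\mathfrak m\ge0$, with equality when $p=k(|q|)$. So $F_0=I$ is a point of convexity, and $S(F)=S(I)=\frac32I$ whenever $p=k(|q|)$. On the annulus $e^{-1/2}\le|x|\le1$ let
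$$y(x)=(1+t^2)x,\qquad t=-\log|x| .$$
Its gradient has $p=1-t+t^2$ and $|q|=t$. Hence $\D y\in\lp$ and $S(\D y)=S(I)$ throughout. With $\cD$ the outer circle and $\cL$ the inner one, the Partition Condition holds and $y$ is a second solution of Problem A.

\subsection{Limits of the Converse}\label{s84}

In Theorem \ref{tiff}, classical uniqueness alone does not imply (a). Let $N=2$ and $F_0=I$, and now write $(F-I)x=px+q\bar x$. Define
$$W(F)=s-\tfrac14-|p|^2+|q|^2,\qquad s=\sqrt{\tfrac1{16}+|p|^2}.$$
This is a convex function of $p$ with positive definite Hessian, minus $\det(F-I)$, so it is strongly elliptic. We have $\hw=W$, and $W(\la I)\to-\infty$ as $\la\to\infty$. Thus $I$ is not a point of convexity.

The stress $S(F)$ is singular exactly when $|q|=|p|\,|1-1/(2s)|$, and there $W=(s-\frac14)/(16s^2)\ge0$. So any solution of Problem A has $W(\D y)\ge0$ on $\cL$. Furthermore,
$$W(F)-\tfrac12S(F)\cdot(F-I)=(s-\tfrac14)^2/(2s)\ge0,$$
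and the boundary conditions give $\int_\Om S(\D y)\cdot(\D y-I)\,dx=0$. Hence $\int_\Om W(\D y)\,dx\ge0$. By Lemma \ref{lkey}, $y_0$ is the only solution in every body satisfying the Flow Condition.

This energy is unbounded below. For coercive energies we do not know whether a second classical solution must exist in some shell when $\sC\ge0$ but $F_0$ is not a point of convexity. We have also not determined whether the complementing condition can be removed from Theorem \ref{tbif}, or the H\"older remainder from Definition \ref{d1}(iii). The Flow Condition is shown to be sufficient; we do not claim that it is necessary.

\end{document}
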